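\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\wts}{wts}
\newcommand\CC{{\mathbb C}}
\newcommand\RR{{\mathbb R}}
\newcommand\PP{{\mathbb P}}
\newcommand\calO{{\mathcal O}}
\newcommand\calD{{\mathcal D}}
\newcommand\calF{{\mathcal F}}
\newcommand\calB{{\mathcal B}}
\newcommand\lie[1]{{\mathfrak #1}}
\newcommand\defn[1]{{\bf #1}}
\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{{\tt arXiv:#1}}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}

\begin{document}
\pagestyle{plain}

\title{Cone terms, characteristic cycles, and a Koszul complex}
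\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Knutson showed that each cone term in Heckman's formula can be recovered
  from the Duistermaat-Heckman measure of a cycle in $T^*M$, the
  characteristic cycle of a Bia\l ynicki-Birula cell. His proof passes through
  equivariant Chern-Schwartz-MacPherson classes and a divisibility theorem
  of Weber.

  We prove the theorem directly from the definition of the characteristic
  cycle, without Chern-Schwartz-MacPherson classes, resolution of
  singularities, or an index theorem. The point is that distinct cells are
  disjoint, and this makes a certain Koszul complex exact. We also show that
  the conjectured strengthening of the theorem, from Fourier equivalence to
  equality, fails on a surface and holds on flag manifolds.
\end{abstract}

{\small
  \setcounter{tocdepth}{2}
  \tableofcontents
}

\section{Duistermaat-Heckman measures on $T^*M$
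  (following \cite{GLS,Knutson})}\label{sec:DH}

Our goal is a short proof of the main theorem of \cite{Knutson}, restated below
as theorem \ref{thm:main}. This section holds the standard material needed
to state it, with proofs included. The new argument is in \S\ref{ssec:koszul}.

We fix
\begin{itemize}
\item a smooth complex projective variety $M\subseteq\PP V$ of dimension $n$,
  with its Fubini-Study form $\omega$,
\item a compact torus $T$ acting unitarily on $V$ and preserving $M$, with
  $M^T$ finite and with moment map $\Phi:M\to\lie t^*$, and
\item a circle $S\subseteq T$ with $M^S=M^T$, generated by $\vec v\in\lie t$.
\end{itemize}
Both groups act through their complexifications as well. The \defn{cell} of
$p\in M^T$ is
$$M_p^\circ:=\{m\in M\colon \lim_{s\to0}s\cdot m=p\},\qquad s\in S^\CC.$$
No tangent weight $\lambda$ at a fixed point vanishes on $\vec v$, and we write
$\lambda_+$ for whichever of $\pm\lambda$ is positive on $\vec v$.

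\subsection{Cone terms}

Let $\mu$ be a point of a real vector space $W$, and $P$ a finite multiset of
vectors in an open half-space of $W$. The \defn{cone term} $\cone(\mu,P)$ is
the image of Lebesgue measure on $\RR_{\geq0}^P$ under
$(c_\nu)\mapsto\mu+\sum c_\nu\nu$. In this notation Heckman's formula
\cite[\S3.3]{GLS} reads
\begin{equation}\label{eq:heckman}
  DH_T(M,\omega)=\sum_{p\in M^T}(-1)^{\codim M_p^\circ}\,
  \cone\big(\Phi(p),\{\lambda_+\colon\lambda\in\wts(T_pM)\}\big).
\end{equation}
Two linear combinations of cone terms are \defn{Fourier equivalent} if one
turns into the other by negating some generators $\nu$, each negation
changing the sign of its term.

Consider a function on $W^*\otimes\CC$ given as a finite sum
\begin{equation}\label{eq:shape}
  Z=\sum_j c_j\,\frac{e^{-\mu_j}}{\prod_{\nu\in P_j}\nu},
  \qquad c_j\in\RR,
\end{equation}
and a point $w\in W^*$ at which no denominator vanishes. Negate the $\nu$ that
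are negative on $w$, adjusting the signs of the $c_j$ to keep $Z$ the same, and
then put
$$\meas_w(Z):=\sum_j c_j\cone(\mu_j,P_j).$$
By construction, different choices of $w$ give Fourier equivalent measures.

\begin{Lemma}\label{lem:meas}
  The measure $\meas_w(Z)$ depends only on $w$ and the function $Z$.
  If $W=\lie t^*\oplus\RR\hbar$ and $w=(\vec v,0)$, then the projection
  $W\to\lie t^*$ is proper on the support of $\meas_w(Z)$, and pushes it forward
  to $\meas_{\vec v}(Z|_{\hbar=0})$.
\end{Lemma}

\begin{proof}
  The signed measure $e^{-w}\meas_w(Z)$ is finite, so it is determined by its
  Fourier transform, which is $u\mapsto Z(w+iu)$.
  The function $w$ is proper on each of the cones, and $(\vec v,0)$ factors
  through the projection, so the projection is proper on them too.
  It takes each cone term to the cone term with the projected apex and
  generators.
\end{proof}

\subsection{Co\"ordinates at a fixed point}\label{ssec:coords}

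Let $f\in M^T$ have tangent weights $\lambda_1,\ldots,\lambda_n$, ordered so
that those positive on $\vec v$ are the first $a$. We use the results of
\cite{BB} in the following form.

\begin{Lemma}\label{lem:chart}
  There is an invariant affine open set $U_f\supseteq M_f^\circ$, carrying
  functions $x_i$ of weights $-\lambda_i$ whose differentials trivialize
  $T^*U_f$, such that
  $$M_f^\circ=\{x_{a+1}=\cdots=x_n=0\}\qquad\text{and}\qquad
  \calO(M_f^\circ)=\CC[x_1,\ldots,x_a].$$
\end{Lemma}

\begin{proof}
  Let $U\subseteq M$ be the nonvanishing locus of a weight co\"ordinate on
  $\PP V$ that is nonzero at $f$. Lift a weight basis of
  $\lie m_f/\lie m_f^2$ to weight vectors $x_i\in\lie m_f\subset\calO(U)$, and
  let $Y=\{x_{a+1}=\cdots=x_n=0\}$. The locus where the $dx_i$ are dependent,
  together with the components of $Y$ missing $f$, is closed and invariant and
  misses $f$. So some weight vector vanishes on it but not at $f$. Invert that
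  function to obtain $U_f$.

  Now $Y$ is smooth and irreducible, so $\calO(Y)$ embeds in
  $\CC[[x_1,\ldots,x_a]]$. Only finitely many monomials have a given weight,
  so $\calO(Y)=\CC[x_1,\ldots,x_a]$, and hence $Y\subseteq M_f^\circ$.
  Conversely, any $m\in M_f^\circ$ lies in the open invariant set $U_f$, and
  $x_i(s\cdot m)=s^{\langle\vec v,\lambda_i\rangle}x_i(m)\to0$ forces
  $x_i(m)=0$ for $i>a$.
\end{proof}

Let $\partial_i$ be the vector fields dual to the $dx_i$, and $\xi_i$ their
symbols. Let $\CC^\times$ dilate the fibers of $T^*M$ with weight $\hbar$. The
$2n$ co\"ordinates $x_i,\xi_i$ on $T^*U_f$ vanish simultaneously only at $f$
(in the zero section), and correspond to the tangent weights
$\lambda_i,\ \hbar-\lambda_i$ there. The conormal bundle of $M_f^\circ$ is
$$L_f=\{\xi_1=\cdots=\xi_a=x_{a+1}=\cdots=x_n=0\},$$
with co\"ordinate ring
\begin{equation}\label{eq:L}
  \calO(L_f)=\CC[x_1,\ldots,x_a,\xi_{a+1},\ldots,\xi_n].
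\end{equation}
These $n$ variables have $T$-weights $-(\lambda_i)_+$, all negative on
$\vec v$. Therefore {\em every finitely generated $T$-equivariant
  $\calO(L_f)$-module has finite-dimensional weight spaces.}

\subsection{The measure of a cycle}\label{ssec:DHdef}

Let $C$ be an $n$-dimensional $(\CC^\times\times T)$-invariant cycle in $T^*M$,
and $[C]|_f$ the restriction of its equivariant class to $f$. Let $\omega_+$ be
the pullback of $\omega$ to $T^*M$. As in \cite{Knutson}, the integral of
$[C]\exp(\omega_+-\Phi)$ is defined by localization, to be
\begin{equation}\label{eq:Z}
  Z_C:=\sum_{f\in M^T}e^{-\Phi(f)}\,
  \frac{[C]|_f}{\prod_{\lambda\in\wts(T_fM)}\lambda(\hbar-\lambda)}.
\end{equation}
This has the shape (\ref{eq:shape}), by the following familiar recursion
(cf.\ \cite{Joseph,Brion}) applied with all $2n$ co\"ordinates.

\begin{Lemma}\label{lem:expand}
  Let $I$ be a subset of the co\"ordinates $x_i,\xi_i$ at $f$, having no common
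  zero on $C$ other than $f$. Then the fraction in the $f$ term of
  (\ref{eq:Z}) is an integer combination of fractions $1/(\nu_1\cdots\nu_n)$,
  where the $\nu_k$ are the tangent weights of $n$ distinct members of $I$.
\end{Lemma}

\begin{proof}
  Let $Y\subseteq C\cap T^*U_f$ be irreducible, closed, invariant, and of
  positive dimension. Some $u\in I$ is not identically zero on $Y$. If $\nu$ is
  its tangent weight then $\nu\,[Y]=[\mathrm{div}(u|_Y)]$. Repeat with the
  components of this divisor, on which $u$ vanishes and so is not chosen again.
  After $n$ steps only the fixed point $f$ can remain, and its class restricts
  to $\prod\lambda(\hbar-\lambda)$.
\end{proof}

The \defn{Duistermaat-Heckman measure} of $C$ is
$$DH_{\CC^\times\times T}(C\subseteq T^*M,\omega_+):=\meas_{(\vec v,r)}(Z_C),
\qquad r\gg0.$$
Taking $r$ large leaves the fiber weights $\hbar-\lambda$ unnegated, so the
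measure lies on the same side of $\lie t^*$ as the moment image of $T^*M$.
This choice will not matter until \S\ref{sec:equal}.

\section{Characteristic cycles of cells}\label{sec:cc}

\subsection{The $\calD$-module of a cell}\label{ssec:Dmod}

The \defn{characteristic cycle} $C_p:=cc(M_p^\circ\subseteq M)$ is that of the
$\calD$-module pushforward of $\calO_{M_p^\circ}$ to $M$. We take this
pushforward in two steps (see \cite[\S1.5]{HTT}).

The cell is closed in $U_p$. Pushing forward to $U_p$ gives
$$\calB_p=\calD_{U_p}\big/\calD_{U_p}
(\partial_1,\ldots,\partial_a,x_{a+1},\ldots,x_n),$$
in the co\"ordinates at $p$. This module is supported on $M_p^\circ$ and has
characteristic cycle $L_p$. The open inclusion $j:U_p\to M$ is affine, so there
are no higher direct images, and the pushforward to $M$ is the single module
$\calF_p=j_*\calB_p$. It is holonomic \cite[theorem 3.2.3]{HTT}. In particular
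\begin{equation}\label{eq:atp}
  C_p\cap T^*U_p=L_p .
\end{equation}

On the chart of any fixed point $f$, the sections
$$N:=\Gamma(U_f,\calF_p)=\Gamma(U_f\cap U_p,\calB_p)$$
form a finitely generated $\calD(U_f)$-module, compatibly graded by
$T$-weights. Choose finitely many weight vectors generating $N$, and let $F_kN$
be the span of their images under operators of order $\leq k$. Then $\gr N$ is
a finitely generated $T$-equivariant module over $R:=\calO(T^*U_f)$. By
definition, its support cycle is $C_p\cap T^*U_f$.

We need one general fact about support cycles, namely that they are the leading
terms of Chern characters (\cite[example 15.2.16]{Fulton}, applied to
approximations of the Borel construction). Write $\ch E=\sum_\mu(\dim E_\mu)
e^\mu$ for the character of a representation $E$.

\begin{quote}
  $(*)$ Let $Q_\bullet$ be a finite resolution of $\gr N$ by finitely generated
  $T$-equivariant projective $R$-modules, with fibers $Q_i|_f$ at $f$.
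  Expand $\sum_i(-1)^i\ch(Q_i|_f)$ as a power series on $\lie t$. Its term of
  degree $n$ is the restriction to $f$ of the $T$-equivariant class of the
  support cycle, that is, $[C_p]|_f$ at $\hbar=0$.
\end{quote}
Such resolutions exist because $T^*U_f$ is smooth and affine.

\subsection{A Koszul complex}\label{ssec:koszul}

The equations of $L_f$ are the symbols of the operators
$$(u_1,\ldots,u_n):=(\partial_1,\ldots,\partial_a,\,x_{a+1},\ldots,x_n),$$
and these operators commute. So we can form their \defn{Koszul complex} on $N$,
$$K:=N\otimes\textstyle\bigwedge^\bullet\langle e_1,\ldots,e_n\rangle,
\qquad d=\sum_i u_i\otimes(\text{contraction with }e_i^*).$$
Give $e_i$ the weight of $u_i$, and also its order ($1$ or $0$). Then $d$
preserves the weights and the resulting filtration $F_kK$.

\begin{Lemma}\label{lem:vanish}
  If $f\neq p$, then $[C_p]|_f$ vanishes at $\hbar=0$.
\end{Lemma}

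\begin{proof}
  {\em $K$ is exact.} Consider first the Koszul complex of
  $x_{a+1},\ldots,x_n$ alone on $N$, a complex of $\calO(U_f\cap U_p)$-modules.
  Its homology is supported on $M_p^\circ$, because $N$ is. Its homology is also
  killed by $x_{a+1},\ldots,x_n$, so is supported on $M_f^\circ$. The two cells
  are disjoint, so this complex is exact. We obtain $K$ from it by taking the
  mapping cones of $\partial_1,\ldots,\partial_a$ in turn, so $K$ is exact too.

  {\em $\gr K$ has Euler characteristic zero in each weight.} The complex
  $\gr K$ is the Koszul complex, on $\gr N$, of the regular sequence defining
  $L_f$. Hence
  $$H_i(\gr K)=\Tor_i^R(\gr N,\calO(L_f)).$$
  This is finitely generated over $\calO(L_f)$, so has finite-dimensional weight
  spaces. Fix a weight $\mu$. The complexes $F_kK_\mu/F_{k-1}K_\mu$ then have
  finite-dimensional homology, and are exact for all large $k$. So for large $k$
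  the subcomplex $F_kK_\mu$ has the same homology as the union $K_\mu$, namely
  none. Adding up Euler characteristics along its finite filtration gives
  $\sum_i(-1)^i\dim H_i(\gr K)_\mu=0$.

  {\em The class vanishes.} The same Tor groups are computed by
  $Q_\bullet\otimes_R\calO(L_f)$. By the graded Nakayama lemma, its terms are
  the free modules $Q_i|_f\otimes_\CC\calO(L_f)$ over the ring (\ref{eq:L}).
  Therefore
  $$0=\sum_i(-1)^i\ch H_i(\gr K)
  =\Big(\sum_i(-1)^i\ch(Q_i|_f)\Big)\cdot\ch\calO(L_f).$$
  The last factor has inverse $\prod_i(1-e^{-(\lambda_i)_+})$, so the first
  factor is zero. Now apply $(*)$.
\end{proof}

\subsection*{Example: $\CC\PP^1$}
Let $M_p^\circ=\CC$ and $f=\infty$, with co\"ordinate $x$ at $\infty$. Then
$N=\CC[x^{\pm1}]$, and $K$ is the isomorphism $N\xrightarrow{x}N$. On
$\gr N\cong\CC[x,\xi]/(x\xi)$, multiplication by $x$ has kernel $\xi\,\CC[\xi]$
and cokernel $\CC[\xi]$. As $\xi e_1$ has weight zero, their characters cancel.
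Correspondingly $[C_p]|_f=\lambda+(\hbar-\lambda)=\hbar$.

\section{The main theorem: one fixed point survives}\label{sec:main}

\begin{Theorem}[{\cite[theorem 1]{Knutson}}]\label{thm:main}
  Let $M$, $T$, $S$ be as in \S\ref{sec:DH}, and let $p\in M^T$. There is a
  measure Fourier equivalent to
  $DH_{\CC^\times\times T}(cc(M_p^\circ\subseteq M)\subseteq T^*M,\omega_+)$
  on whose support the projection to $\lie t^*$ is proper, and which projects to
  $$\cone\big(\Phi(p),\{\lambda_+\colon\lambda\in\wts(T_pM)\}\big),$$
  the cone term of $p$ in Heckman's formula.
\end{Theorem}

(The sign attached to this term in (\ref{eq:heckman}) is the one with which
$C_p$ enters the decomposition of $DH(M)$ in \cite[\S3]{Knutson}.)

\begin{proof}
  Take the measure $\meas_{(\vec v,0)}(Z_{C_p})$. It is defined by lemma
  \ref{lem:expand}, since none of the weights $\lambda,\hbar-\lambda$ vanishes
  on $(\vec v,0)$. It is Fourier equivalent to $\meas_{(\vec v,r)}(Z_{C_p})$.
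  By lemma \ref{lem:meas} it projects properly, to
  $\meas_{\vec v}(Z_{C_p}|_{\hbar=0})$.

  At $\hbar=0$, lemma \ref{lem:vanish} removes every term of (\ref{eq:Z}) with
  $f\neq p$. By (\ref{eq:atp}), the term at $p$ is
  $$\frac{e^{-\Phi(p)}}
  {\lambda_1\cdots\lambda_a\,(\hbar-\lambda_{a+1})\cdots(\hbar-\lambda_n)}.$$
  So $Z_{C_p}|_{\hbar=0}=e^{-\Phi(p)}/\prod_i(\lambda_i)_+$, whose measure is
  the stated cone term.
\end{proof}

The plan of localizing and then setting $\hbar=0$ is Knutson's. What differs is
the proof of lemma \ref{lem:vanish}, which he deduces from
\cite[theorem 20]{Weber}. Weber's theorem concerns equivariant
Chern-Schwartz-MacPherson classes, and is proved by pushing forward from smooth
complete varieties. It thus rests on equivariant resolution of singularities
and on Ohmoto's equivariant version \cite{Ohmoto} of MacPherson's theorem. To
apply it to $C_p$ one must also match the cycle of the $\calD$-module with the
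cycle of a constructible function, and the class of the latter with Ohmoto's
class (see \cite{AMSS}). That route gives a statement about all invariant
subvarieties, which ours does not. For cells, the proof of lemma
\ref{lem:vanish} replaces all of it.

The closest idea we know is in the fixed point formulae of Schmid and Vilonen
\cite{SV} and of Libine \cite{Libine}. There the contribution of a fixed point
to an integral over a characteristic cycle is an Euler characteristic of local
cohomology, found by deforming the cycle with the open embedding theorem. Our
complex $K$ is an algebraic counterpart of that local cohomology, and needs no
deformation. The tools we apply to it are old ones. Comparing a filtered complex
with its associated graded is the usual method in index theorems for
$\calD$-modules \cite{Laumon}, and reading an equivariant class off a character
goes back to \cite{Joseph,BBM}. Invariant good filtrations in attracting and
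repelling co\"ordinates also appear in \cite[appendix B]{Droschl}, in a study of
singular supports under hyperbolic restriction.

\section{Fourier equivalence versus equality}\label{sec:equal}

In \cite{Knutson} the theorem comes with the conjecture that no change of
measure is needed, i.e.\ that the Duistermaat-Heckman measure of $C_p$ already
projects properly to the cone term. This is false in general, so theorem
\ref{thm:main} cannot be strengthened in that way.

\subsection{A counterexample}

Let $T=S$ act on $\CC\PP^2$ with weights $0,t,2t$, where $t$ generates the
weight lattice, and let $M$ be the blowup at the middle fixed point.
(Koncki \cite{Koncki} uses this surface to show that the union of the $L_f$ need
not be closed.) There are four fixed points. The exceptional curve $E$ contains
two of them: $p$, with weights $2t$ along $E$ and $-t$ normal to it, and $q$,
with weights $-2t$ along $E$ and $t$ normal to it.

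The cell $M_p^\circ$ is $E\setminus\{q\}$. As a $\calD_E$-module, the sheaf of
functions on $E$ with poles at $q$ is an extension of the delta module at $q$ by
$\calO_E$. So $C_p$ is the sum of the conormal bundle of $E$ and the fiber
$T_q^*M$, and
$$Z_{C_p}=\frac{e^{-\Phi(p)}}{2t(\hbar+t)}-\frac{e^{-\Phi(q)}}{2t(\hbar-t)}
+\frac{e^{-\Phi(q)}}{(\hbar+2t)(\hbar-t)}.$$
The Duistermaat-Heckman measure is therefore
$$\cone(\Phi(p),\{2t,\hbar+t\})-\cone(\Phi(q),\{2t,\hbar-t\})
+\cone(\Phi(q),\{\hbar+2t,\hbar-t\}).$$
These three sectors in the plane have densities $\frac12,-\frac12,\frac13$. The
vertical direction $\hbar$ is outside the first and interior to the other two.
So above any bounded interval of $\lie t^*$, the density at all large heights is
$$-\tfrac12+\tfrac13=-\tfrac16\neq0.$$
The projection to $\lie t^*$ is not proper, and the pushforward is not even
locally finite.

\subsection{A sufficient condition}

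In the counterexample $C_p$ contains covectors at $q$ that are not conormal to
the cell of $q$. Without such covectors the conjecture holds.

\begin{Proposition}\label{prop:equal}
  Suppose $C_p\cap T_f^*M\subseteq L_f$ for every $f\in M^T$. Then the
  Duistermaat-Heckman measure of $C_p$ equals $\meas_{(\vec v,0)}(Z_{C_p})$, and
  so projects properly to the cone term of $p$.
\end{Proposition}

\begin{proof}
  By hypothesis, lemma \ref{lem:expand} applies at each $f$ with
  $I=\{x_1,\ldots,x_n,\xi_{a+1},\ldots,\xi_n\}$. The resulting denominators
  involve only the $\lambda_i$, and the $\hbar-\lambda_i$ with $i>a$. Each of
  these has the same sign on $(\vec v,0)$ as on $(\vec v,r)$, so the two
  measures agree term by term.
\end{proof}

This covers the Bruhat decomposition of a generalized flag manifold. There the
cells are the orbits of a Borel subgroup, for which $\calF_p$ is equivariant, so
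$C_p$ lies in the union of the conormal bundles of the orbits
(see \cite[\S11.6]{HTT}). We do not know whether the converse of the proposition
holds.

\begin{quote}
  Q. If the Duistermaat-Heckman measure of $C_p$ equals
  $\meas_{(\vec v,0)}(Z_{C_p})$, must $C_p\cap T_f^*M$ lie in $L_f$ for
  every $f$?
\end{quote}

\end{document}
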